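\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\Pv{{\rm P}_{\mathbb V}}
\def\Ev{{\rm E}_{\mathbb V}}
\def\v{\mathbb V}
\def\T{\mathcal T}
\def\R{\mathcal R}
\def\D{\mathcal D}
\def\ee{{\rm e}}
\def\eps{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Scaling limits of recurrent biased random walks on a Galton--Watson tree: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. We determine which recurrent randomly biased walks on a supercritical Galton--Watson tree have a functional scaling limit, with no moment or non-lattice assumption. The criterion is the regular variation of an explicit function, built from the limit of the additive martingale and an independent perpetuity. When it holds, the height and the trace converge to a stable height process and its forest, with an explicit normalization. For the $\lambda$-biased walk, the criterion says that $\lambda$ is the mean number of children and that the offspring law is attracted to a stable law of index in $(1,2]$.\\

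\noindent{\bf Keywords}. Random walk in random environment, Galton--Watson tree, stable tree, regular variation.\\

\noindent{\bf Mathematics Subject Classification}. 60J80, 60K37, 60F17.

\section{Introduction}

Let $(A_i)_{i\ge1}$ be a random sequence of nonnegative numbers with finite sum $S$. Let $\nu$ be the number of its positive terms, and suppose that $m:=\e[\nu]\in(1,\infty]$. Attach an independent copy $(A_{xi})_{i\ge1}$ of this sequence to each word $x\in\bigcup_{n\ge0}\mathbb N^n$. We write $e$ for the empty word, $|x|$ for the length of $x$, and $\ee^{-V(x)}$ for the product of the weights met on the path from $e$ to $x$. The words with $V(x)<\infty$ form a supercritical Galton--Watson tree $\mathbb T$. The parent of $x$ is $x_*$, and the root is given a parent $e_*$ with $|e_*|=-1$.

Given the environment $\v=(\mathbb T,V)$, the walk $(X_n)_{n\ge0}$ starts at $e$, is reflected at $e_*$, and otherwise moves according to
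$$
\Pv(x\to x_*)=\frac1{1+\sum_jA_{xj}},\qquad \Pv(x\to xi)=\frac{A_{xi}}{1+\sum_jA_{xj}}.
$$
The annealed law is $\p$, and $\p^*$ is $\p$ conditioned on the survival of $\mathbb T$. The $\lambda$-biased walk corresponds to $A_i=\lambda^{-1}{\bf 1}_{\{i\le\nu\}}$. Set $\psi(t):=\e[\sum_iA_i^t]$. Our only standing assumption is the recurrence condition of Lyons and Pemantle \cite{LP}:
\begin{equation}\label{rec}
\psi(t)\le1\quad\text{for some }t\in(0,1].
\end{equation}

The trace $\R_n:=\{X_0,\dots,X_n\}$ is equipped with the graph distance. For a continuous function $g$, we denote by $\T_g$ the real tree coded by $g$ on $[0,1]$, that is, the quotient of $[0,1]$ by the pseudo-distance $g(s)+g(t)-2\min_{[s,t]}g$. Processes converge for the Skorokhod topology, and trees for the Gromov--Hausdorff topology.

Invariance principles for $|X_n|$ were first proved by Peres and Zeitouni \cite{PZ}, Faraud \cite{Fa}, and Dembo and Sun \cite{DS}. The following theorem also describes the trace.\\

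\noindent{\bf Theorem [A\"id\'ekon, de Raph\'elis \cite{AR}]} {\it Suppose that $\psi(1)=1$, $\psi(2)<1$ and $\e[S^2]<\infty$. Set $\sigma^2:=(1-\psi(2))/\e[\sum_{i\ne j}A_iA_j]$, and let ${\bf B}$ be a standard Brownian motion. Then $(\sigma^2n)^{-1/2}((|X_{\fl{nt}}|)_t,\R_n)$ converges in law to $(|{\bf B}|,\T_{|{\bf B}|})$, in the annealed and in the quenched sense.}\\

Two heavy-tailed families have been treated since, by different arguments. De Raph\'elis \cite{dR} obtained a stable limit when $\psi(1)=\psi(\kappa)=1$ for some $\kappa\in(1,2]$, the environment is non-lattice, and $\e[S^\kappa+\sum_iA_i^\kappa\ln^+A_i]<\infty$. The constant in his normalization is not explicit. Qian and Xiao \cite{QX} obtained a stable limit for the $m$-biased walk when $\p(\nu>x)$ is regularly varying with index in $[-2,-1)$. All these results give sufficient conditions. We give one that is necessary and sufficient.

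Say that the walk {\it has a scaling limit} if, for some $b_n\to\infty$, the process $(|X_{\fl{nt}}|/b_n)_{t\ge0}$ converges in law under $\p^*$ to a process which is not almost surely identically zero.

When $\psi(1)=1$, let $W$ be the limit of the martingale $W_n:=\sum_{|x|=n}\ee^{-V(x)}$. Let $\hat A,\hat A_1,\hat A_2,\dots$ be i.i.d., independent of $\v$, with $\e[F(\hat A)]=\e[\sum_iA_iF(A_i)]$. Define
\begin{equation}\label{Psi}
R:=1+\sum_{k\ge1}\hat A_1\cdots\hat A_k,\qquad
\Psi(s):=\e\left[\frac{s^2W^2}{(1+sRW)(1+s(R-1)W)}\right],
\end{equation}
the fraction being $0$ when $R=\infty$. For $\alpha\in(1,2]$, let $H^{(\alpha)}$ be the height process \cite{DLG} of the spectrally positive L\'evy process $Y$ such that $\e[\ee^{-sY_t}]=\ee^{ts^\alpha}$. It is continuous, and $H^{(2)}$ has the law of $\sqrt2\,|{\bf B}|$.

\begin{theorem}\label{main}
Under \eqref{rec}, the following are equivalent.

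(i) The walk has a scaling limit.

(ii) $\psi(1)=1$, and $\Psi$ is positive and regularly varying at $0$ with some index $\alpha\in(1,2]$.

\noindent In this case, choose $a_n\to\infty$ with $n\Psi(1/a_n)\to2$ and set $b_n:=n/(2a_n)$. Then, under $\p^*$ and under $\Pv$ for almost every surviving environment,
\begin{equation}\label{cv}
\frac1{b_n}\Big((|X_{\fl{nt}}|)_{t\ge0},\R_n\Big)\Rightarrow\Big(H^{(\alpha)},\T_{H^{(\alpha)}}\Big).
\end{equation}
\end{theorem}

For the $\lambda$-biased walk, the criterion can be read on the offspring law.

\begin{theorem}\label{biased}
Let $1<m\le\lambda<\infty$. The $\lambda$-biased walk has a scaling limit if and only if $\lambda=m$ and $x\mapsto\e[\nu^2;\nu\le x]$ is regularly varying at infinity with index $2-\alpha$ for some $\alpha\in(1,2]$. Then \eqref{cv} holds, and
\begin{equation}\label{Psinu}
\Psi(s)\sim s^2\,\e\left[\frac{\nu(\nu-1)}{m(m-1+s\nu)}\right],\qquad s\to0.
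\end{equation}
\end{theorem}

The condition on $\nu$ is the usual description of the domain of attraction of an $\alpha$-stable law, finite variance included. For $\alpha<2$, the constant given by \eqref{Psinu} differs from the one displayed in the arXiv version of \cite{QX}.

In a general environment, one might expect the criterion to be that $W$ is attracted to a stable law. This is true for $\alpha=2$, but for $\alpha<2$ it is only sufficient.

\begin{theorem}\label{W}
Suppose that $\psi(1)=1$ and $\e[W]>0$, and set $m_2(x):=\e[W^2;W\le x]$.

(a) If $m_2$ is regularly varying with index $2-\alpha$, where $\alpha\in(1,2]$, then (ii) holds and
$$
\Psi(s)\sim\Gamma(3-\alpha)\Gamma(\alpha-1)\,\e\big[R^{\alpha-1}-(R-1)^{\alpha-1}\big]\,s^2m_2(1/s).
$$

(b) Condition (ii) holds with $\alpha=2$ if and only if $m_2$ is slowly varying.

(c) For each $\alpha\in(1,2)$, there is an environment for which (ii) holds with index $\alpha$ although $m_2$ is not regularly varying.
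\end{theorem}

The theorem of \cite{AR} is the case $\e[W^2]=1/\sigma^2<\infty$. Under the hypotheses of \cite{dR}, one has $\p(W>x)\sim c_Wx^{-\kappa}$ by Theorem 2.2 of Liu \cite{Liu}. For $\kappa<2$, part (a) then identifies the constant of \cite{dR}:
$$
b_n\sim(n/2)^{1-1/\kappa}\Big(c_W\,\kappa\,\Gamma(2-\kappa)\Gamma(\kappa-1)\,\e\big[R^{\kappa-1}-(R-1)^{\kappa-1}\big]\Big)^{-1/\kappa}.
$$
For $\kappa=2$, the non-lattice assumption can be dropped, because $\p(W>x)\asymp x^{-2}$ still holds \cite{Liu} and makes $m_2$ slowly varying. Our results concern convergence of processes. When (ii) fails, $|X_n|$ alone may still have a limit law, and we do not study this question.

Three ideas of the proof are taken from \cite{AR}: the edge local times form a multi-type Galton--Watson tree (an approach going back to \cite{KKS}), this tree can be reduced to its vertices of type $1$ (after Miermont \cite{Mi}), and a variance bound gives the quenched statement. The main work in \cite{dR,QX} is to find the tail of the offspring law of the reduced tree. We do not estimate this tail. We use instead the recursion for the Laplace transform of the length of an excursion, studied by Hu and Shi \cite{HS} and Hu \cite{Hu}. The new ingredient is an exact identity, obtained by testing this recursion against $y\mapsto\e[y/(1+Ry)]$. It shows that $\Psi$ governs the reduced tree whether or not it is regularly varying, and this is what makes a converse possible.

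Section \ref{s:prel} collects facts on Galton--Watson forests and on $W$. Section \ref{s:local} deals with local times and Section \ref{s:exc} with the length of an excursion. In Section \ref{s:red} the walk is compared with a Galton--Watson forest. Theorem \ref{main} is proved in Section \ref{s:proof}, and the other two theorems in Section \ref{s:expl}.

\section{Preliminaries}\label{s:prel}

Let $L$ be a nonnegative integer-valued random variable with mean $1$ and $\p(L=1)<1$. Take a sequence of independent Galton--Watson trees with offspring law $L$. List their vertices in depth-first order, starting from index $0$, and let $H_j$ be the generation of the vertex of index $j$. Set
$$\Psi_L(s):=\e[(1-s)^L]-1+s,\qquad s\in[0,1].$$
We have $\Psi_L(0)=\Psi_L'(0)=0$, and $\Psi_L''$ is nonnegative and nonincreasing. Hence
\begin{equation}\label{mono}
\Psi_L\text{ is increasing and }\Psi_L(s)/s^2\text{ is nonincreasing.}
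\end{equation}
Let $T$ be the size of one tree and $\phi_L(\eps):=1-\e[(1-\eps)^T]$. The equation $1-\phi_L=(1-\eps)\e[(1-\phi_L)^L]$ gives
\begin{equation}\label{inv}
\Psi_L(\phi_L(\eps))=\eps\,\frac{1-\phi_L(\eps)}{1-\eps}\sim\eps,\qquad\eps\to0.
\end{equation}

\noindent{\bf Theorem A [Duquesne, Le Gall \cite{DLG}, Theorems 2.3.1 and 2.3.2]} {\it Suppose that $\Psi_L$ is regularly varying at $0$ with index $\alpha\in(1,2]$, and that $N\Psi_L(1/a'_N)\to1$. Then $((a'_N/N)H_{\fl{Nt}})_{t\ge0}\Rightarrow H^{(\alpha)}$ as $N\to\infty$.}\\

The hypothesis is the generating function form of the convergence in law of $\sum_{j\le N}(L_j-1)/a'_N$ to $Y_1$, where the $L_j$ are independent copies of $L$. We also need a converse.

\begin{lemma}\label{converse}
Suppose that $b_n\to\infty$ and that $(H_{\fl{nt}}/b_n)_t$ converges in law to a continuous process $Z$ which is not almost surely identically zero. Then $\Psi_L$ is regularly varying at $0$ with an index in $(1,2]$.
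\end{lemma}

\begin{proof}
We first recall the law of the height at a geometric time. A vertex is preceded by the earlier trees, by its strict ancestors, and by the subtrees of the elder siblings of itself and of its ancestors. Writing $\phi_L=\phi_L(\eps)$, we get
$$
\sum_{j\ge0}(1-\eps)^j\,\p(H_j=g)=\frac1{\phi_L}\Big((1-\eps)\,\e\sum_{i=1}^L(1-\phi_L)^{i-1}\Big)^g=\frac1{\phi_L}\Big(1-\frac\eps{\phi_L}\Big)^g.
$$
So if $J$ is independent with $\p(J=j)=\eps(1-\eps)^j$, then $H_J$ is geometric with parameter $\eps/\phi_L(\eps)$.

Take $\eps=q/n$ with $q>0$. Then $H_J/b_n\Rightarrow Z(\zeta/q)$, where $\zeta$ is an independent standard exponential variable. This limit is finite, and nonzero with positive probability. It is therefore exponential, with parameter
$$k(q):=\lim_n\frac{qb_n}{n\phi_L(q/n)}\in(0,\infty).$$
Thus $\phi_L(q/n)/\phi_L(1/n)\to qk(1)/k(q)$ for all $q>0$. Being monotone, $\phi_L$ is regularly varying with some index $\rho$ (\cite{Fe}, VIII.8, Lemma 3), and $k(q)=k(1)q^{1-\rho}$. Since $Z(0)=0$, we have $k(q)\to\infty$ as $q\to\infty$, so $\rho<1$. By \eqref{mono} and \eqref{inv}, $\phi_L(\eps)=O(\sqrt\eps)$, so $\rho\ge1/2$. By \eqref{inv} again, $\Psi_L$ is regularly varying with index $1/\rho$.
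\end{proof}

We will refer to the following standard fact as (F). If $Z_n\Rightarrow Z$ with $Z$ continuous, and if random maps $\theta_n$ tend to the identity locally uniformly in probability, then $Z_n\circ\theta_n-Z_n\to0$ in the same sense.

Both conditions of Theorem \ref{main} will turn out to imply the moment condition
\begin{equation}\tag{M}
\psi(1)=1,\quad\text{and}\quad\psi(p)<1,\ \e[S^p]<\infty\ \text{ for some }p\in(1,2].
\end{equation}
Set $f(u):=u/(1+u)$. Let $\pi_h(x)$ be the quenched probability that the walk started at $x$ reaches generation $|x|+h$ before hitting $x_*$, and let $\pi_h:=\pi_h(e)$. The Markov property gives
\begin{equation}\label{pi}
\pi_0(x)=1,\qquad\pi_{h+1}(x)=f\Big(\sum_iA_{xi}\pi_h(xi)\Big).
\end{equation}
We write $W(x)$ for the analogue of $W$ in the subtree rooted at $x$.

\begin{lemma}\label{mart}
(a) Let $\psi(t)=1$ and $U_k:=\sum_{|x|=k}\ee^{-tV(x)}$. If $\e[U_k^p]\le Ck$ for some $p>1$ and all $k\ge1$, then $\psi<1$ on $(t,tp)$.

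(b) If $\psi(1)=1$ and $0<\e[W^p]<\infty$ for some $p>1$, then {\rm(M)} holds.

(c) Under {\rm(M)}, we have $\e[W]=1$, $\e[W^p]<\infty$, $\e[R^{p-1}]<\infty$ and $W=\sum_{|x|=k}\ee^{-V(x)}W(x)$. Moreover, $W>0$ a.s.\ on survival, and the walk is recurrent.
\end{lemma}

\begin{proof}
(a) We have $\psi(tp)^k\le\e[U_k^p]\le Ck$, so $\psi(tp)\le1$. The function $\psi$ is strictly convex on $[t,tp]$, since otherwise all weights would lie in $\{0,1\}$ and $\psi$ would equal $m>1$.

(b) By Fatou's lemma, $W\ge\sum_{|x|=k}\ee^{-V(x)}W(x)$. Conditioning on the first $k$ generations and using Jensen's inequality, we get $\e[W^p]\ge\e[W]^p\,\e[W_k^p]$. Now apply (a), recalling that $W_1=S$.

(c) For independent centred variables, $\e|\sum\xi_i|^p\le2\sum\e|\xi_i|^p$ by \cite{BE}. Hence $\e|W_{k+1}-W_k|^p\le2\psi(p)^k\e|S-1|^p$, and $W_k\to W$ in $L^p$. The two sides of the Fatou inequality above then have the same mean, so they are equal. Consequently $\p(W=0)<1$ is a fixed point of the generating function of $\nu$, and it is the extinction probability. Subadditivity gives $\e[R^{p-1}]\le\sum_{k\ge0}\psi(p)^k$. Finally, by \eqref{pi}, $\pi_\infty:=\lim\pi_h$ equals $f(\Sigma)$, where $\Sigma:=\sum_iA_i\pi_\infty(i)$ has the same mean as $\pi_\infty$. This forces $\pi_\infty=0$.
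\end{proof}

\section{The process of local times}\label{s:local}

{\it Condition {\rm(M)} is assumed in Sections \ref{s:local}, \ref{s:exc} and \ref{s:red}.} From now on the walk starts at $e_*$, which only shifts time by one unit. An {\it excursion} is the piece of trajectory between two successive visits to $e_*$. Let $N_x^{(k)}$ be the number of jumps from $x_*$ to $x$ during the first $k$ excursions. We call it the {\it type} of $x$.

As in \cite{AR}, we realize the walk as follows. Each word $y$ carries a variable $\omega_y$, made of the weights $(A_{yi})_i$ and of the list of the successive moves to be made from $y$. The $\omega_y$ are i.i.d.\ under $\p$. A {\it sojourn} at $x$ is a piece of trajectory running from a jump $x_*\to x$ to the next jump $x\to x_*$. The construction gives the following branching property.\\

\noindent(B) {\it Let $\Lambda$ be a finite set of words, none of which is an ancestor of another. The trajectory deprived of its steps inside the subtrees rooted at $\Lambda$ is a function of the $\omega_y$ with $y$ outside these subtrees. The first sojourn at $x\in\Lambda$ is a function of the $\omega_y$ with $y$ in the subtree of $x$, and under $\p$ it is distributed as an excursion.}\\

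Given the environment and $N_x^{(k)}=i$, a child of $x$ with weight $A$ has type $j$ with probability $\binom{i+j-1}{j}A^j(1+A)^{-i-j}$. In particular,
\begin{equation}\label{mean}
\Ev[N_x^{(k)}]=k\ee^{-V(x)}.
\end{equation}
Multiplying this probability by $j/i$, summing over the children and averaging, we get the Markov kernel
$$
\hat p(i,j):=\e\left[\binom{i+j-1}{i}\frac{\hat A^{j-1}}{(1+\hat A)^{i+j}}\right],\qquad i,j\ge1.
$$
Let $(\hat N_j)$ be the corresponding chain, started from $i$ under $\p_i$. An induction gives the many-to-one formula of \cite{AR}: if $x_l$ is the ancestor of $x$ at generation $l$, then
\begin{equation}\label{mto}
\e\Big[\sum_{|x|=j}N_x^{(k)}F(N^{(k)}_{x_1},\dots,N^{(k)}_{x_j})\Big]=k\,\e_k\big[F(\hat N_1,\dots,\hat N_j)\big].
\end{equation}
Set $\gamma:=\min\{j\ge1:\hat N_j=1\}$ and $\mu:=\e_1[\gamma]$.

\begin{lemma}\label{lyap}
There are $C,r>0$ such that $\e_i[\hat N_j^{p-1}]\le Ci^{p-1}$ and $\p_i(\gamma>j)\le Ci^{p-1}\ee^{-rj}$ for all $i\ge1$ and $j\ge0$.
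\end{lemma}

\begin{proof}
Let $q:=p-1$. Given $\hat A$, the next state has mean $1+(i+1)\hat A$. Since $\e[\hat A^q]=\psi(p)$, Jensen's inequality and subadditivity give $\e_i[\hat N_1^q]\le\psi(p)i^q+2$. The first bound follows by iteration.

Let $u(i):=i^q+K$, with $K$ so large that $(1-\psi(p))i^q+K\hat p(i,1)>2$ for all $i$. The ratio $\e_i[u(\hat N_1);\hat N_1\ne1]/u(i)$ is less than $1$ for every $i$, and its limit superior as $i\to\infty$ is at most $\psi(p)$. It is thus bounded by some $\ee^{-r}<1$, and $\p_i(\gamma>j)\le\ee^{-rj}u(i)$.
\end{proof}

Let $\mathcal P(k,\ell,h)$ be the event that, for some $x$ with $\ell\le|x|\le h$, the vertex $x$ and its $\ell$ nearest ancestors all satisfy $N^{(k)}\ge2$.

\begin{lemma}\label{long}
For all $k,\ell,h\ge1$, we have $\p(\mathcal P(k,\ell,h))\le Chk^p\ee^{-r\ell}$.
\end{lemma}

\begin{proof}
By \eqref{mto}, the mean number of such vertices at generation $j$ is at most $k\,\p_k(\hat N_{j-\ell},\dots,\hat N_j\ge2)$. Apply the Markov property at time $j-\ell$ and both bounds of Lemma \ref{lyap}, then sum over $j$.
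\end{proof}

\section{The length of an excursion}\label{s:exc}

The first excursion has length $2\tau$, where $\tau:=\sum_xN_x^{(1)}$. For $\eps\in[0,1]$, set
$$\beta_\eps:=1-\Ev[(1-\eps)^\tau],\qquad\phi(\eps):=\e[\beta_\eps].$$
The function $\phi$ is a concave increasing bijection of $[0,1]$. Let $\beta_\eps(x)$ be the analogue of $\beta_\eps$ in the subtree of $x$. Decomposing the excursion at its visits to $e$ gives the recursion of \cite{HS,Hu}:
\begin{equation}\label{beta}
\beta_\eps=\frac{\eps+B_\eps}{1+B_\eps},\qquad B_\eps:=\sum_iA_i\beta_\eps(i).
\end{equation}

\begin{proposition}\label{key}
As $\eps\to0$, we have $\Psi(\phi(\eps))\sim\eps$. Moreover, $\liminf_{\eps\to0}\eps^{-1/p}\beta_\eps>0$ a.s.\ on survival.
\end{proposition}

In the setting of \cite{dR}, the order of magnitude of $\phi$ was found by Hu \cite{Hu}, and Kagan \cite{Ka} obtained limit laws for the return times in terms of the constant of \cite{dR}.

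For a summable nonnegative sequence $x=(x_i)$, write $x_{-j}:=\sum_{i\ne j}x_i$ and
$$
D(x):=\sum_if(x_i)-f\Big(\sum_ix_i\Big),\qquad Q(x):=\sum_jf(x_j)f(x_{-j}).
$$

\begin{lemma}\label{DQ}
We have $Q/2\le D\le2Q$. The function $D$ is concave in each coordinate. If $x$ and $x'$ differ only at coordinate $j$, then $|D(x)-D(x')|\le2f(|x_j-x'_j|)f(x_{-j})$.
\end{lemma}

\begin{proof}
For two variables, a direct computation gives
$$D(u,v)=f(u)f(v)\Big(1+\frac1{1+u+v}\Big).$$
By telescoping, $D(x)=\sum_jD(x_j,\sum_{i<j}x_i)=\sum_jD(x_j,\sum_{i>j}x_i)$. Add these two expressions and use $f(u+v)\le f(u)+f(v)\le2f(u+v)$ to get $Q\le2D\le4Q$.

Next, $D(x)-D(x_j,x_{-j})$ does not depend on $x_j$. Since $f'$ decreases and $f''$ increases, the map $u\mapsto D(u,v)$ is nondecreasing and concave. It vanishes at $0$, so $|D(u,v)-D(u',v)|\le D(|u-u'|,v)$.
\end{proof}

Let $Y\ge0$ be an integrable random variable, and let $(Y_i)$ be copies of $Y$. With $R$, $(A_i)$, $Y_1,Y_2,\dots$ independent, define
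$$
\D(Y):=\e\Big[\frac1RD\big((RA_iY_i)_i\big)\Big],\qquad
G_\delta(s):=\e\Big[\frac1R\sum_jf(\delta sRA_j)f(sRA_{-j})\Big],
$$
and $G:=G_1$. The next identity is the reason for definition \eqref{Psi}.

\begin{lemma}\label{identity}
We have $\D(sW)=\Psi(s)$, and $\D(\beta_\eps)\sim\eps$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $\hat AR$ has the law of $R-1$,
$$
\e\Big[\frac1R\sum_if(RA_iY_i)\Big]=\e\Big[\frac Y{1+\hat ARY}\Big]=\e\Big[\frac Y{1+(R-1)Y}\Big].
$$
Hence, with $\Sigma:=\sum_iA_iY_i$,
$$
\D(Y)=\e\Big[\frac Y{1+(R-1)Y}\Big]-\e\Big[\frac\Sigma{1+R\Sigma}\Big].
$$
If $Y=sW$, then $\Sigma$ has the law of $sW$, and we get $\Psi(s)$. If $Y=\beta_\eps$, then $\Sigma$ has the law of $B_\eps$, and \eqref{beta} yields
$$
\D(\beta_\eps)=\eps\,\e\left[\frac{1+B_\eps}{(1+RB_\eps)(1+RB_\eps+(R-1)\eps)}\right].
$$
The fraction is at most $1$. It tends to $1$ in probability because $\e[B_\eps]=\phi(\eps)\to0$.
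\end{proof}

It remains to replace $\beta_\eps$ by $\phi(\eps)W$ in $\D$, with a small relative error.

\begin{lemma}\label{perturb}
Let $Y,Y'\ge0$ be defined on the same space, both with mean $s\in(0,1]$.

(a) $\frac12\e[1\wedge(Y/s)]^2\,G(s)\le\D(Y)\le2G(s)\le Cs^p$.

(b) $|\D(Y)-\D(Y')|\le2G_\delta(s)$, where $\delta:=\e|Y-Y'|/s$.

(c) $G_\delta(s)\le2\delta KG(s)+CG(s/K)$ for all $\delta\ge0$ and $K\ge1$.
\end{lemma}

\begin{proof}
(a) Let $(c_i)$ be nonnegative with sum $c<\infty$. By concavity, and since $f(uz)\ge(1\wedge z)f(u)$,
$$
\e[1\wedge(Y/s)]\,f(cs)\le\e[f(cY)]\le\e\Big[f\Big(\sum_ic_iY_i\Big)\Big]\le f(cs).
$$
Given $R$ and $(A_i)$, the two factors in each term of $Q((RA_iY_i)_i)$ are independent. The first two inequalities therefore follow from Lemma \ref{DQ}. Using $f(u)\le u$ and $f(u)\le u^{p-1}$, we get $G(s)\le s^p\,\e[R^{p-1}]\,\e[S^p]$.

(b) Take i.i.d.\ pairs $(Y_i,Y'_i)$ and replace the $Y_i$ by the $Y_i'$ one at a time. We may pass to the limit because $D$ is Lipschitz for the $\ell^1$ norm. By Lemma \ref{DQ}, the $j$-th replacement changes $D$ by at most $2f(RA_j|Y_j-Y_j'|)f(Z_j)$. Given $R$ and $(A_i)$, the variable $Z_j$ is independent of $(Y_j,Y'_j)$ and has mean $sRA_{-j}$. Jensen's inequality concludes.

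(c) For $u\le K$, we have $f(\delta u)\le\delta u\le2\delta Kf(u)$. This handles the terms with $sRA_j\le K$. The other terms contribute at most
$$
\e\Big[\frac1R\sum_j{\bf 1}_{\{RA_j>K/s\}}\Big]=\e\Big[\frac1{R-1};R-1>\frac Ks\Big]\le2\,\e\Big[\frac1R;R>\frac Ks\Big].
$$
Since $m>1$, there is $\eta>0$ such that, with probability at least $\eta$, two of the weights $A_i$ exceed $\eta$. Hence $G(s/K)\ge\eta f(\eta)^2\,\e[1/R;R>K/s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{identity} and \ref{perturb}(a) give $\phi(\eps)\ge c\eps^{1/p}$ for small $\eps$.

We next show that $\beta_\eps/\phi(\eps)\to W$, as in \cite{Hu}. The variable $r:=\beta_\eps-B_\eps=(\eps-B_\eps^2)/(1+B_\eps)$ is centred and at most $\eps$, so $\e|r|\le2\eps$. Let $r(x)$ be its analogue at $x$. Iterating, we get
$$
\beta_\eps-\phi(\eps)W=\sum_{|x|<k}\ee^{-V(x)}r(x)+\sum_{|x|=k}\ee^{-V(x)}\big(\beta_\eps(x)-\phi(\eps)W(x)\big).
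$$
The first sum has $L^1$ norm at most $2k\eps$. By the inequality of \cite{BE}, the second has $L^p$ norm at most $C\psi(p)^{k/p}$. Taking for $k$ a large multiple of $\ln(1/\eps)$, we find
$$
\delta_\eps:=\e\big|\beta_\eps/\phi(\eps)-W\big|\le C\eps^{1-1/p}\ln(1/\eps).
$$
Thus $\beta_\eps/\phi(\eps)\to W$ a.s.\ along $\eps=2^{-j}$. As $\beta_\eps$ is monotone in $\eps$, the second claim of the proposition follows.

Since $\e[1\wedge(\beta_\eps/\phi(\eps))]\to\e[1\wedge W]>0$, Lemmas \ref{identity} and \ref{perturb}(a) show that $G(s)\asymp\phi^{-1}(s)$ as $s\to0$. The function $\phi^{-1}$ is convex and vanishes at $0$. Hence $G(s/K)\le CG(s)/K$ for all small $s$ and all $K\ge1$. Parts (b) and (c) of Lemma \ref{perturb} now give
$$
\big|\D(\beta_\eps)-\D(\phi(\eps)W)\big|\le C(\delta_\eps K+1/K)\,\eps.
$$
Divide by $\eps$, let $\eps\to0$ and then $K\to\infty$, and use Lemma \ref{identity}.
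\end{proof}

\section{Reduction to a Galton--Watson forest}\label{s:red}

Concatenate i.i.d.\ excursions of law $\p$, each in its own environment, and let $\tilde h(t)$ be the generation of the resulting walk at time $t$. In each excursion, types are given by $N^{(1)}$. Let $u_0,u_1,\dots$ be the vertices of type $1$, in the order of their first visits.

The {\it block} of $u_j$ consists of $u_j$ and of its descendants $x$ such that all vertices of the path from $u_j$ to $x$, except $u_j$, have type at least $2$. Let $J_j$ be the sum of the types in this block. The {\it reduced children} of $u_j$ are the vertices of type $1$ whose parent lies in its block. Let $L_j$ be their number.

There is exactly one sojourn at each $u_j$, so $(u_j)$ is the depth-first order of the reduced forest. By (B), this forest is a Galton--Watson forest, and the pairs $(L_j,J_j)$ are i.i.d.\ copies of a pair $(L,J)$. By \eqref{mto},
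$$
\e[L]=\sum_{j\ge1}\p_1(\gamma=j)=1,\qquad\e[J]=\sum_{j\ge0}\p_1(\gamma>j)=\mu.
$$
Also $\p(L=0)>0$. We use the notation $H_j$, $\Psi_L$, $\phi_L$ of Section \ref{s:prel} for this forest.

\begin{proposition}\label{mech}
As $s\to0$, we have $\Psi_L(s)\sim\mu\Psi(s)$.
\end{proposition}

\begin{proof}
Let $2\tau^{(k)}$ be the total length of the first $k$ excursions, and $T^{(k)}$ their number of vertices of type $1$. Then $\tau^{(k)}=\sum_{j<T^{(k)}}J_j$, so $\tau^{(k)}/T^{(k)}\to\mu$ a.s. Take $k:=\fl{1/\phi(\eps)}$. Since $\sup_{x\ge0}|\ee^{-x}-\ee^{-ax}|\to0$ as $a\to1$,
$$
(1-\phi(\eps))^k-(1-\phi_L(\mu\eps))^k=\e\big[(1-\eps)^{\tau^{(k)}}-(1-\mu\eps)^{T^{(k)}}\big]\longrightarrow0.
$$
The first term tends to $\ee^{-1}$, whence $\phi_L(\mu\eps)\sim\phi(\eps)$. By \eqref{mono}, \eqref{inv} and Proposition \ref{key}, we get $\Psi_L(\phi(\eps))\sim\mu\eps\sim\mu\Psi(\phi(\eps))$.
\end{proof}

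From now on, $\ell:=\lceil\ln^2n\rceil$.

\begin{proposition}\label{compare}
Suppose that $b_n/\ell\to\infty$, and let $Z$ be a continuous process. The following are equivalent.

(a) $(\mu H_{\fl{nt/(2\mu)}}/b_n)_t\Rightarrow Z$.

(b) $(\tilde h(\fl{nt})/b_n)_t\Rightarrow Z$.

(c) $(|X_{\fl{nt}}|/b_n)_t\Rightarrow Z$ under $\p^*$.

(d) $(|X_{\fl{nt}}|/b_n)_t\Rightarrow Z$ under $\Pv$, for almost every surviving environment.
\end{proposition}

\begin{proof}
{\it The time change.} Let $\sigma_j$ be the time of the first visit to $u_j$. Let $T_j$ be the size of the subtree of $u_j$ in the reduced forest. The first $\sigma_j-1$ steps only use edges $(x_*,x)$ with $x$ in the blocks of $u_0,\dots,u_{j-1}$. The block of $u_i$ accounts for $2J_i$ steps in all. These are among the first $\sigma_j-1$ steps unless $u_i$ is an ancestor of $u_j$, that is, unless $T_i>j-i$. Hence, for every $K$,
$$
0\le2\sum_{i<j}J_i-(\sigma_j-1)\le2\sum_{j-K\le i<j}J_i+2\sum_{i<j}J_i{\bf 1}_{\{T_i>K\}}.
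$$
The variable $T_i$ is a fixed function of $(L_i,L_{i+1},\dots)$, so $(J_i,T_i)_i$ is stationary and ergodic. Dividing by $j$, and letting $j\to\infty$ and then $K\to\infty$, we get
\begin{equation}\label{clock}
\sigma_j/j\to2\mu\quad\text{a.s.}
\end{equation}

{\it Equivalence of (a) and (b).} Apply Lemma \ref{long} with $k=1$ and $h=n^2$ to each of the first $n^2$ excursions. With probability tending to $1$, every vertex visited by time $n^2$ is within distance $\ell$ of the root of its block.

Let $\sigma_j\le t<\sigma_{j+1}\le n^2$. At time $t$, the walk is at generation $-1$, or in the block of $u_j$ or of one of its ancestors. It is also in the subtree of the reduced parent of $u_{j+1}$, if there is one. Therefore
$$
|u_{j+1}|-\ell-1\le\tilde h(t)\le|u_j|+\ell.
$$
Since $|u_j|=\tilde h(\sigma_j)$, it follows from \eqref{clock} and (F) that (b) is equivalent to
\begin{equation}\label{inter}
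\big(|u_{\fl{nt/(2\mu)}}|/b_n\big)_t\Rightarrow Z.
\end{equation}

Fix $\eta\in(0,\mu)$. In one excursion, consider the vertices $u$ of type $1$ and reduced generation $g$ such that $\big||u|-\mu g\big|>\eta g+\ell$. By \eqref{mto}, their mean number is $\p(|\gamma_1+\dots+\gamma_g-\mu g|>\eta g+\ell)$, where the $\gamma_i$ are i.i.d.\ with the law of $\gamma$ under $\p_1$. By Lemma \ref{lyap} and Chernoff's bound, this is at most $2\ee^{-c_\eta\ell}$, with $c_\eta>0$ independent of $g$. A union bound shows that, with probability tending to $1$,
$$\big||u_j|-\mu H_j\big|\le\eta H_j+\ell\quad\text{for all }j\le n^2.$$
As $\eta$ is arbitrary, \eqref{inter} is equivalent to (a).\\

{\it Independent excursions inside the tree.} Fix $\chi\in(1/p,1)$ and set $k:=\lceil n^\chi\rceil$. Types on $\mathbb T$ are now given by $N^{(k)}$. Let $\mathcal L_n$ be the set of vertices of type $1$ and generation at least $\ell$ that have no strict ancestor with these two properties, ordered by their first visits. Concatenate the sojourns at the vertices of $\mathcal L_n$, each seen as an excursion, and continue with new i.i.d.\ excursions of law $\p$, independent of everything else. Let $\tilde h_n$ be the resulting height sequence.

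By (B), the event that $\mathcal L_n$ is a given ordered set $\Lambda$ is independent of the $\omega_y$ in the subtrees rooted at $\Lambda$. So under $\p$, the sequence $\tilde h_n$ has the law of $\tilde h$.

For almost every surviving environment and every $K$, the following three events have $\Pv$-probability tending to $1$.
\begin{itemize}
\item The first $k$ excursions last more than $Kn$ steps. Indeed, the complement has probability at most $(1-1/n)^{-Kn}(1-\beta_{1/n})^k$, and $k\beta_{1/n}\to\infty$ by Proposition \ref{key}.
\item The event $\mathcal P(k,\ell,2\ell)$ fails. Indeed, its annealed probability is summable in $n$ by Lemma \ref{long}.
\item We have $\sum_{|x|\le2\ell}N_x^{(k)}\le n/\ell$. Indeed, by \eqref{mean} this sum has quenched mean $k\sum_{j\le2\ell}W_j=O(k\ell)$.
\end{itemize}
On these events, every vertex of generation $2\ell$ visited during the first $k$ excursions lies in a subtree rooted at $\mathcal L_n$. For $t\le Kn$, let $t'$ be the number of steps up to time $t$ that belong to the sojourns at $\mathcal L_n$. Then
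$$
0\le t-t'\le2n/\ell,\qquad\big||X_t|-\tilde h_n(t')\big|\le2\ell.
$$
The map $t\mapsto t'$ has increments $0$ or $1$, so (F) applies in both directions. We conclude that (c) and (d) are respectively equivalent to the same statements with $\tilde h_n(\fl{nt})$ in place of $|X_{\fl{nt}}|$.\\

{\it Averaging.} Let $F$ be a continuous functional with values in $[0,1]$, and set $F_n:=F(\tilde h_n(\fl{n\cdot})/b_n)$. Run a second walk in the same environment, with independent moves and independent additional excursions. Let $F_n'$ be the corresponding variable. Let $\mathcal G$ be the event that no vertex of generation $\ell$ is visited by both walks during their first $k$ excursions. By \eqref{mean},
$$
\p(\mathcal G^c)\le\e\Big[\sum_{|x|=\ell}\big(1\wedge k\ee^{-V(x)}\big)^2\Big]\le k^p\psi(p)^\ell.
$$
The event $\mathcal G$ depends only on the generations below $\ell$. On $\mathcal G$, neither walk enters the subtrees selected for the other during its first $k$ excursions. So the event that $\mathcal G$ holds and that the two selected sets are given ordered sets $\Lambda,\Lambda'$ depends only on the variables outside the subtrees rooted at $\Lambda\cup\Lambda'$. These subtrees are disjoint. Hence $\e[F_nF_n';\mathcal G]=\p(\mathcal G)\,\e[F_n]^2$, and
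$$
{\rm Var}\big(\Ev[F_n]\big)=\e[F_nF_n']-\e[F_n]^2\le k^p\psi(p)^\ell.
$$
This is summable in $n$, so $\Ev[F_n]-\e[F_n]\to0$ a.s. In particular, $\e^*[F_n]-\e[F_n]\to0$.

Using a countable convergence-determining family of functionals $F$, we see that (b) implies (d). Clearly (d) implies (c). Finally, (c) implies (b) because $\e^*[F_n]-\e[F_n]\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\noindent{\it Condition (ii) implies \eqref{cv}, and hence (i)}

Since $\Psi$ is positive, we have $\e[W]>0$ and $\p(R\le r)>0$ for some finite $r$. By \eqref{Psi},
$$\Psi(s)\ge(1+r)^{-2}\,\p(R\le r)\,\p(W\ge1/s).$$
Thus $\e[W^p]<\infty$ for $p<\alpha$, and (M) holds by Lemma \ref{mart}(b).

By Proposition \ref{mech}, $\Psi_L$ is regularly varying with index $\alpha$. With $N:=n/(2\mu)$, we have $N\Psi_L(1/a_n)\to1$ and $a_n/N=\mu/b_n$. Theorem A therefore gives statement (a) of Proposition \ref{compare} with $Z=H^{(\alpha)}$. As $b_n=n^{1-1/\alpha+o(1)}$, that proposition applies. It yields the annealed and quenched convergence of the height.

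We turn to the trace. By Lemma \ref{long}, the probabilities of $\mathcal P(n,\ell,n)$ are summable. So we may assume that this event fails, in both the annealed and the quenched setting. Let $s\le t\le n$, and let $y$ be the most recent common ancestor of $X_s$ and $X_t$. We claim that
$$
|y|-\ell\le\min_{s\le j\le t}|X_j|\le|y|.
$$
The upper bound holds because the walk must pass through $y$. The lower bound is trivial if $|y|<\ell$. Otherwise, $y$ or one of its $\ell$ nearest ancestors satisfies $N^{(n)}=1$, and the walk stays in the subtree of that vertex between times $s$ and $t$.

The distance between $X_s$ and $X_t$ is $|X_s|+|X_t|-2|y|$. Let $g_n$ be the linear interpolation of $t\mapsto|X_{nt}|/b_n$. The claim shows that the correspondence which pairs $X_{\fl{nt}}$ with the class of $t$ in $\T_{g_n}$ has distortion $O(\ell/b_n)$. So the Gromov--Hausdorff distance between $b_n^{-1}\R_n$ and $\T_{g_n}$ tends to $0$. The map $g\mapsto\T_g$ is Lipschitz for the uniform norm, as one sees by pairing the classes of equal times. This proves \eqref{cv}.\\

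\noindent{\it Condition (i) implies (ii)}

We now assume only \eqref{rec} and (i). The limit $Z$ starts from $0$, and it is continuous because the jumps of the rescaled height have size $1/b_n$.

We first show that the height grows polynomially. Let $M_n:=\max_{j\le n}|X_j|$ and $Z^*(t):=\max_{[0,t]}Z$. Choose an integer $t_0$ and $x,\rho>0$ such that $\p(Z^*(t_0)>x)>\rho$. Then choose an integer $K\ge2$ such that $\p(Z^*(t_0/K)\ge x/2)<\rho$. For large $n$,
$$
\p^*(M_{nt_0}>xb_n)>\rho>\p^*(M_{nt_0}\ge xb_{Kn}/2).
$$
Hence $b_{Kn}>2b_n$. Iterating along $K^jn_0$ and using the monotonicity of $M_n$, we find $\delta>0$ such that $\p^*(M_n\ge n^\delta)>\rho$ for all large $n$. Since $M_n/b_n$ is tight, this gives
\begin{equation}\label{poly}
b_n\ge cn^\delta.
\end{equation}
Moreover, at most $n$ excursions begin before time $n$, so $\p(M_n\ge h)\le n\,\e[\pi_h]$. Taking $n=\lceil h^{1/\delta}\rceil$, we find $d>0$ such that
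\begin{equation}\label{reach}
\e[\pi_h]\ge h^{-d}\quad\text{for all large }h.
\end{equation}

Next we deduce (M). Let $t\in(0,1]$ be any number with $\psi(t)\le1$. Set $z_h:=\e[\pi_h^t]$ and $U_k:=\sum_{|x|=k}\ee^{-tV(x)}$. The sequence $(z_h)$ is nonincreasing, and $z_h\ge\e[\pi_h]$. By \eqref{pi}, $\pi_{h+k}\le1\wedge\sum_{|x|=k}\ee^{-V(x)}\pi_h(x)$. Raise this to the power $t$, use subadditivity, and apply Jensen's inequality given the first $k$ generations. We obtain
$$z_{h+k}\le\e[1\wedge z_hU_k].$$
In particular $z_{h+1}\le\psi(t)z_h$, so \eqref{reach} forces $\psi(t)=1$. Then $\e[U_k]=1$, and the last display reads
\begin{equation}\label{decay}
z_{h+k}\le z_h\big(1-\e[(U_k-1/z_h)^+]\big).
\end{equation}

Let $x$ be large and $h:=\fl{x^{1/d}}$. By \eqref{reach}, $z_j\ge1/x$ for all $j\le h$. For $k\le h$, iterating \eqref{decay} gives
$$1/x\le z_h\le\big(1-\e[(U_k-x)^+]\big)^{\fl{h/k}}.$$
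Hence $\e[(U_k-x)^+]\le2k\ln(x)/h$. This bound also holds for $k>h$, since its left side is at most $1$. Thus $\e[(U_k-x)^+]\le Ckx^{-1/(2d)}$ for all large $x$, uniformly in $k\ge1$. For $1<p<1+1/(2d)$, it follows that
$$
\e[U_k^p]=p(p-1)\int_0^\infty x^{p-2}\,\e[(U_k-x)^+]\,dx\le C'k.
$$
By Lemma \ref{mart}(a), $\psi<1$ on $(t,tp)$. But we have just seen that $\psi$ takes no value less than $1$ on $(0,1]$. Therefore $t=1$. Since $U_1=S$, condition (M) holds.

By \eqref{poly}, Proposition \ref{compare} now applies, and its statement (a) holds. By Lemma \ref{converse}, $\Psi_L$ is regularly varying with an index in $(1,2]$. By Proposition \ref{mech}, so is $\Psi$. \hfill$\Box$

\section{Proof of Theorems \ref{biased} and \ref{W}}\label{s:expl}

We use Karamata's theorem for Stieltjes transforms (\cite{BGT}, Theorem 1.7.4) in the following form. Let $U$ be the distribution function of a measure on $[0,\infty)$, and let $\alpha\in(1,2]$. Then $U$ is regularly varying at infinity with index $2-\alpha$ if and only if $s\mapsto\int(1+sx)^{-1}dU(x)$ is regularly varying at $0$ with index $\alpha-2$. In that case,
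\begin{equation}\label{kar}
\int\frac{dU(x)}{1+sx}\sim\Gamma(3-\alpha)\Gamma(\alpha-1)\,U(1/s).
\end{equation}

\begin{lemma}\label{iid}
Let $(Y_i)$ be i.i.d., nonnegative, with mean $1$. As $x\to0$, uniformly in $k\ge2$,
$$\e[D(xY_1,\dots,xY_k)]\sim\frac{k(k-1)x^2}{1+kx}.$$
\end{lemma}

\begin{proof}
We have $D(u)=\sum_{i\ne j}u_iu_j/\big((1+u_i)(1+\sum_lu_l)\big)$. By concavity in each coordinate, the expectation is at most $D(x,\dots,x)\le k(k-1)x^2/(1+kx)$. By symmetry, it equals
$$
k(k-1)x^2\,\e\left[\frac{Y_1Y_2}{(1+xY_1)(1+x\sum_lY_l)}\right].
$$
Restrict to $Y_1,Y_2\le K$ and apply Jensen's inequality to the other variables. The last expectation is then at least $\e[Y_1;Y_1\le K]^2(1+2xK)^{-2}(1+kx)^{-1}$. Let $x\to0$ and then $K\to\infty$.
\end{proof}

Suppose that (M) holds and that $A_1,\dots,A_\nu$ are i.i.d., independent of $\nu$, and bounded by a constant less than $1$. Then $R$ is bounded. Lemmas \ref{identity} and \ref{iid}, with $Y_i=mA_iW(i)$, give
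\begin{equation}\label{Phi}
\Psi(s)\sim\e\Big[\frac1R\,\Phi\Big(\frac{sR}m\Big)\Big],\qquad\text{where }\Phi(x):=\e\Big[\frac{\nu(\nu-1)x^2}{1+\nu x}\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{biased}]
Here $\psi(t)=m\lambda^{-t}$, so $\psi(1)=1$ means $\lambda=m$. Each of the two conditions in the statement implies (M). For the first, this was shown in Section \ref{s:proof}. The second gives $\e[\nu^p]<\infty$ for $p<\alpha$. Under (M), we have $R=m/(m-1)$, and \eqref{Phi} is \eqref{Psinu}. Apply Karamata's theorem to $U(x):=\e[\nu(\nu-1);\nu\le x]$, noting that the ratio of $U(x)$ to $\e[\nu^2;\nu\le x]$ has a positive finite limit. Theorem \ref{main} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
Set $w(u):=\e[uW^2/(1+uW)]$. This function is increasing and concave, and $w(0)=0$. Under (M), definition \eqref{Psi} can be written
\begin{equation}\label{Psiw}
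\Psi(s)=s\,\e\big[w(sR)-w(s(R-1))\big].
\end{equation}

(a) The hypothesis gives $\e[W^p]<\infty$ for $p<\alpha$, so (M) holds. By \eqref{kar}, $w(s)\sim\Gamma(3-\alpha)\Gamma(\alpha-1)\,s\,m_2(1/s)$. Hence $\big(w(sR)-w(s(R-1))\big)/w(s)$ tends to $R^{\alpha-1}-(R-1)^{\alpha-1}$. This ratio lies in $[0,1]$ by concavity, and dominated convergence applies.\\

(b) One direction is (a). Conversely, suppose that $K(s):=\Psi(s)/s^2$ is slowly varying. Then (M) holds, by Section \ref{s:proof}. Let $k:=w'$, which is nonincreasing. By \eqref{Psiw}, $K(s)=\e[k(sY)]$, where $Y$ is $R$ minus an independent uniform variable on $(0,1)$. Note that $Y>0$ has a density bounded by $1$.

Choose $0<y_1<y_2$ with $c:=\p(y_1\le Y\le y_2)>0$. Then
$$c\,\big(k(sy_2)-k(2sy_2)\big)\le K(s)-K(2sy_2/y_1)=o(K(s)).$$
So $k(u)-k(2u)=o(K(u))$ as $u\to0$. Since $K(2^{-j}s)\le C2^{j/2}K(s)$ for small $s$ and all $j\ge0$,
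$$
K(s)-k(s)\le\sum_{j\ge0}\p(Y<2^{-j})\big(k(2^{-j-1}s)-k(2^{-j}s)\big)=o(K(s)).
$$
Therefore $K=O(k)$ and $k(u)-k(2u)=o(k(u))$. Being monotone, $k$ is slowly varying. So is $w(u)/u=u^{-1}\int_0^uk$, and then so is $m_2$ by Karamata's theorem.\\

(c) We construct a perpetuity whose Mellin transform vanishes at a point of real part $\alpha-1$. Let $\hat A$ equal $\eta$ with probability $q$ and $2\eta$ with probability $1-q$. As $\eta\to0$, we have $\ln R=\hat A_1+O(\eta^2)$ uniformly. So the continuous map $(q,u)\mapsto\e[R^{\alpha-1+{\rm i}u/\eta}]$ converges locally uniformly to $q\ee^{{\rm i}u}+(1-q)\ee^{2{\rm i}u}$. This limit vanishes at $(1/2,\pi)$, where its partial derivatives $-2$ and ${\rm i}/2$ are linearly independent over $\mathbb R$. By Brouwer's theorem, there are $\eta<1/2$, $q\in(0,1)$ and $t>0$ such that
\begin{equation}\label{zero}
\e[R^{\alpha-1+{\rm i}t}]=0.
\end{equation}

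Set $m:=q/\eta+(1-q)/(2\eta)>1$. Choose $\nu$ with mean $m$ and
$$\p(\nu=k)=k^{-1-\alpha}\big(2+\cos(t\ln k)\big)\quad\text{for all large }k.$$
Let $A_1,\dots,A_\nu$ be i.i.d., independent of $\nu$, equal to $\eta$ with probability $q/(\eta m)$ and to $2\eta$ otherwise. Then $\psi(1)=1$, the variable $\hat A$ has the law above, and (M) holds for every $p\in(1,\alpha)$. Convergence of Riemann sums gives, as $x\to0$,
$$
\Phi(x)=x^\alpha\Big(2I(\alpha)+{\rm Re}\big(x^{{\rm i}t}I(\alpha+{\rm i}t)\big)+o(1)\Big),
$$
where $I(z):=\int_0^\infty y^{1-z}(1+y)^{-1}dy=\pi/\sin(\pi(z-1))\ne0$. In particular, $\Phi$ is not regularly varying. In \eqref{Phi}, however, the oscillating term disappears by \eqref{zero}. So $\Psi(s)\sim cs^\alpha$ with $c>0$, and (ii) holds.

Suppose that $m_2$ were regularly varying. Its index would lie in $[0,1)$ because $\e[W^p]<\infty$, and it would equal $2-\alpha$ by (a). Then $g(s):=sw(s)=s-\e[f(sW)]$ would be regularly varying with index $\alpha$. Lemma \ref{iid} would give
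$$
\Phi(s/m)\sim\e\big[D\big((sA_iW(i))_i\big)\big]=g(s)-\e\Big[\sum_ig(sA_i)\Big]\sim(1-\psi(\alpha))\,g(s).
$$
Since $\psi(\alpha)<1$, the function $\Phi$ would be regularly varying, a contradiction.
\end{proof}

\end{document}
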